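\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}_{\mathrm{RR}}}
\newcommand{\RT}{\mathcal{R}_{\mathrm{TB}}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\sv}{\operatorname{sv}}

\begin{document}
\title{The Ergodic Capacity of the Multiple Access Channel Under Distributed Scheduling and Linear Receivers, to Within a Vanishing Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $K$ users with peak power $P$, which share a Rayleigh fading uplink to $r$ receive antennas. Each user sets its power from its own channel alone. Kampeas, Cohen and Gurewitz showed that a threshold on the channel norm attains the sum-rate $\Theta(r\log(P\log K))$ with linear receivers.

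In this paper, we determine the best sum-rate over \emph{all} distributed policies, up to an additive term which vanishes as $K\to\infty$. The policies may be asymmetric, use the channel direction and control the power. For fixed $P$, the norm threshold attains this sum-rate under both Zero-Forcing (ZF) and Minimum Mean Square Error (MMSE) detection, and the optimal pre-log is strictly smaller than the centralized pre-log $r$. For ZF, we solve the problem uniformly over all powers bounded away from zero: the better of the norm threshold and round robin is always within a vanishing gap of the optimum.
\end{abstract}

\section{Introduction}
A Base Station (BS) with $r$ antennas can separate $r$ users by linear filtering. If it knows all $K$ channels and serves the $r$ strongest users, the sum-rate is $r\log(P\log K)+O(1)$. Collecting this Channel State Information (CSI) is costly, so it is natural to let the users schedule themselves.

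Kampeas, Cohen and Gurewitz \cite{KCG} studied the Threshold-Based (TB) algorithm, in which a user transmits when its channel norm is large. Their main theorem states that its ergodic ZF sum-rate is $\Theta(r\log(P\log K))$. This gives the order of growth, but not the price of distributed operation, since a user has many other options. It may prefer certain directions, in order to be nearly orthogonal to the others. It may vary its power, so that some packets survive a collision. Under MMSE detection, several users may even align and occupy a single receive dimension. We show that for fixed $P$, all these options together gain only $o(1)$.

\subsubsection*{Main Contribution}
Let $p_j(k)=\e^{-k}k^j/j!$, and define
\begin{equation}\label{eq:fd}
f_r(k)=\sum_{j=1}^r jp_j(k),\qquad d_r(k)=-\sum_{j=2}^r jp_j(k)\sum_{m=r-j+1}^{r-1}\frac1m .
\end{equation}
Let $\lambda_r$ maximize $f_r$, and put $\alpha_r=f_r(\lambda_r)<r$. Rates are in nats. The first values are as follows.
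\[
\begin{array}{c|cccc}
r&1&2&3&4\\\hline
\lambda_r&1&1.618&2.270&2.945\\
\alpha_r&0.368&0.840&1.371&1.942\\
d_r(\lambda_r)&0&-0.519&-1.172&-1.921
\end{array}
\]
Denote by $\cC_{\rm ZF}$ and $\cC_{\rm MMSE}$ the suprema of the ergodic sum-rate over all distributed policies. For fixed $r$ and $P$, we prove that
\begin{align*}
\cC_{\rm ZF}&=\alpha_r\log(P\log K)+d_r(\lambda_r)+o(1),\\
\cC_{\rm MMSE}&=\alpha_r\log(P\log K)+d_r(\lambda_r)+b_r+o(1),
\end{align*}
and that the TB algorithm attains both. The constant $b_r>0$, given in \eqref{eq:b}, is the rate which MMSE recovers from slots with more than $r$ users. For ZF we also allow $P$ to grow arbitrarily with $K$. The best policy then changes from the TB algorithm to round robin at $P\asymp(\log K)^{\alpha_r/(r-\alpha_r)}$.

The main work is in the converses, which rest on two tools. The first is a concavity property of the expected log-determinant, which shows that uniformly distributed directions are best. The second is a pair of bounds on the pivots of a Gram--Schmidt process. A suitable convex combination of them gives exactly $\alpha_r$, with no collision assumption.

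Section~\ref{sec:rel} discusses earlier work and Section~\ref{sec:pre} sets up the model. Section~\ref{sec:zf} proves the ZF result, Theorem~\ref{thm:zf}. Section~\ref{sec:mmse} proves the MMSE result, Theorem~\ref{thm:mmse}. Section~\ref{sec:con} lists what remains open. Technical proofs appear in the Appendix.

\section{Related Work}\label{sec:rel}
Multi-user diversity goes back to \cite{KH}. In \cite{QB}, the authors showed that channel-aware ALOHA with one antenna attains a fraction $1/\e$ of the centralized throughput. In \cite{NID}, the optimal symmetric power control was derived for a cognitive collision channel, again with the factor $1/\e$. Random access with local CSI and general reception models was studied in \cite{AT}, and interference alignment for overlapping random access networks in \cite{JJJ}.

The function $f_r$ is the throughput of slotted ALOHA when $r$ packets can be received at once, a special case of the model in \cite{GVS}. Its maximum, and the monotonicity of $\alpha_r/r$, were studied in \cite{Z}. The closest work is \cite{KCG}, whose ZF bounds already imply that the TB algorithm with $k$ active users on average has pre-log $f_r(k)$. However, \cite{KCG} analyses only this algorithm and a variant with feedback, and counts an overloaded MMSE slot as lost. We know of no earlier matching converse over all distributed policies for $r\ge2$, even for the pre-log.

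Several of our tools have classical sources. Positive definite kernels are the standard way to prove optimality of the uniform measure; see \cite{BFG} for kernels with several inputs. Lemma~\ref{lem:iso} was suggested by the concavity of the Monge--Amp\`ere energy \cite{GZ}. The pivoting rule is that of \cite{BG}. Lemma~\ref{lem:gamma} combines the exchange argument of the sampling lemma \cite{GW} with the total hazard construction \cite{N}. We prove the versions which we need.

\section{Preliminaries}\label{sec:pre}
Throughout, $r\ge1$ and $P_0>0$ are fixed, $P\ge P_0$, and $K$ is sufficiently large. The letters $c,C$ denote positive constants which may change between occurrences. They depend only on $r$ and $P_0$, except in Section~\ref{sec:mmse} and its proofs, where they may also depend on $P$. They never depend on the policy.

\subsection{System Model}
We use the channel of \cite{KCG}. The vectors $h_1,\dots,h_K\sim\mathcal{CN}(0,I_r)$ are independent across users and slots, and the noise is $\mathcal{CN}(0,I_r)$. Under a \emph{distributed policy}, user $i$ chooses a power $P_i\in[0,P]$ as a measurable function of $i$, of $h_i$, and of side information independent of the current channels. The side information may include common randomness and the entire past. Write $x_i=\sqrt{P_i}\,h_i$, and call user $i$ active if $P_i>0$. The BS knows the vectors $x_i$.

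For upper bounds we may condition on all the side information. Hence, we assume that the $x_i$ are independent.

The TB algorithm with parameter $k$ sets $P_i=P$ if $\|h_i\|^2>u_k$, and $P_i=0$ otherwise, where $K\Pr(\|h_i\|^2>u_k)=k$. Round robin lets $r$ predetermined users transmit at power $P$ in each slot.

\subsection{Multi-User Diversity and the Poisson Approximation}
Set
\[
u=\log K+(r+1)\log\log K,\qquad U=Pu,\qquad L=\log(1+U).
\]
Since $\Pr(\|h_i\|^2>t)=\e^{-t}\sum_{j<r}t^j/j!$,
\begin{equation}\label{eq:tail}
K\Pr(\|h_i\|^2>u)+K\,\E(\|h_i\|^2-u)^+\le Cu^{-2}.
\end{equation}
For $k$ in a fixed compact subset of $(0,\infty)$ we have $\log(K/k)\le u_k\le u$. Hence, both $\log(Pu_k)$ and $\log(P\log K)$ equal $L+O(u^{-1}\log u)$.

We use Le Cam's coupling \cite{LC}: if user $i$ independently contributes one vector with probability $q_i$, the resulting family can be coupled with a Poisson process of the same intensity so that they differ with probability at most $\sum_iq_i^2$. The following facts are proved in Appendix~\ref{app:poi}.

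\begin{lemma}\label{lem:poi}
The maximizer $\lambda=\lambda_r$ is unique and $f_r''(\lambda)<0$. We have $\lambda_1=1$, and $1<\lambda_r<r$ for $r\ge2$. The ratio $\alpha_r/r$ is strictly increasing. With $p_j=p_j(\lambda)$,
\begin{equation}\label{eq:crit}
\sum_{j=0}^{r-1}(j+1-\lambda)p_j=\sum_{j=1}^rj(j-\lambda)p_j=0 .
\end{equation}
There are weights $0=\theta_0<\theta_1<\dots<\theta_r=1$ such that, for $\Gamma_n\sim\mathrm{Gamma}(n,1)$,
\begin{equation}\label{eq:theta}
\lambda\theta_n=1+(n-1)\theta_{n-1}\quad(1\le n\le r),\qquad \sum_{n=1}^r\theta_n\E(\lambda-\Gamma_n)^+=\alpha_r .
\end{equation}
\end{lemma}

\subsection{Linear Receivers}
The ZF rate of user $i$ is $\log(1+\operatorname{dist}(x_i,\operatorname{span}\{x_l\}_{l\ne i})^2)$. Almost surely, it is zero when more than $r$ users are active. For $S\succeq0$, let $F(S)=\log\det(I+S)$. With $S=\sum_{l\neq i}x_lx_l^\dagger$, the MMSE rate of user $i$ is
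\[
\log\big(1+x_i^\dagger(I+S)^{-1}x_i\big)=F(S+x_ix_i^\dagger)-F(S).
\]
It is at least the ZF rate, and we count it in every slot. The ergodic sum-rate $\cR$ is the expected sum of the rates. For round robin with ZF it is
\[
\RR=r\,\E\log(1+P\chi),\qquad \chi\sim\mathrm{Exp}(1).
\]

Since $F(S+W)-F(S)=\log\det(I+W^{1/2}(I+S)^{-1}W^{1/2})$,
\begin{equation}\label{eq:sub}
0\le F(S'+W)-F(S')\le F(S+W)-F(S)\qquad(0\preceq S\preceq S',\ W\succeq0).
\end{equation}
Thus, weakening an interferer never lowers a rate. Moreover, if a group of users has $W=\sum xx^\dagger$ and the other users contribute $S$, telescoping gives
\begin{equation}\label{eq:group}
\text{MMSE sum-rate of the group}\le F(S+W)-F(S)\le\sum_x\big[F(S+xx^\dagger)-F(S)\big].
\end{equation}

Clipping the powers so that $\|x_i\|^2\le U$ costs user $i$ at most $\log^+(\|h_i\|^2/u)$, under either receiver. By \eqref{eq:tail}, the total expected loss is $O(u^{-2})$. \emph{In the upper bounds we therefore assume $\|x_i\|^2\le U$.} The \emph{level} $\lev(x)=\log(1+\|x\|^2)$ of a user is then at most $L$, and it bounds that user's rate.

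Finally, we describe a reference system. Let $v_1,v_2,\dots$ be independent uniform unit vectors in $\mathbb C^r$. Put $S_j^*=U\sum_{i\le j}v_iv_i^\dagger$ and $D_j^*=\E F(S_j^*)$. Let $A_j$ be the expected logarithm of the product of the nonzero eigenvalues of $S_j^*/U$, with $A_0=0$.

The Gram determinant of $v_1,\dots,v_r$ is a product of independent $\mathrm{Beta}(r-j+1,j-1)$ variables, $2\le j\le r$. Hence, the smallest eigenvalue $\sigma_0$ of $S_r^*/U$ satisfies $\E\sigma_0^{-1/2}<\infty$. For every $j$, the nonzero eigenvalues of $S_j^*/U$ are at least $\sigma_0$. Using $\log(1+t)\le\sqrt t$, we obtain, uniformly in $j$,
\begin{equation}\label{eq:Dstar}
D_j^*=\min(j,r)L+A_j+O(\e^{-L/2}).
\end{equation}
For $j\le r$, the Beta law gives $A_j-A_{j-1}=-\sum_{m=r-j+1}^{r-1}1/m$, as in \eqref{eq:fd}. For $j>r$ we have $0<A_j-A_{j-1}\le\E\log(1+1/\sigma_0)$, and we define
\begin{equation}\label{eq:b}
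b_r=\sum_{j>r}jp_j(\lambda_r)(A_j-A_{j-1}).
\end{equation}
For example, $A_j=\log j$ when $r=1$ and $j\geq 1$, so $b_1\approx0.351$.

\section{Distributed Algorithms with a ZF Receiver}\label{sec:zf}
We first compare an arbitrary law of the active vectors with the reference system. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with a law $\mu$ on $\{\|x\|^2\le U\}$. Put
\[
S_j=\sum_{i\le j}\xi_i\xi_i^\dagger,\qquad D_j=\E F(S_j),\qquad \Delta_j=D_j^*-D_j .
\]
Let $\sigma$ be the smallest eigenvalue of $S_r$, and let $\omega=\Pr(1+\sigma\le\e^{L/4})$. The expected MMSE sum-rate of $j$ such users is $j(D_j-D_{j-1})$. Thus, we need to control the increments of $\Delta_j$ as well as its sign.

\begin{lemma}\label{lem:iso}
For every such $\mu$, the following hold.
\begin{itemize}
\item[(i)] $\Delta_j\ge0$ for all $j$.
\item[(ii)] $\omega\le4\Delta_r/L+C\e^{-L/4}$.
\item[(iii)] There is a convex sequence $0=\delta_0\le\delta_1\le\dots\le\delta_r=\Delta_r$ such that
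\[
|\delta_j-\Delta_j|\le\eta:=C(\Delta_r/L+\e^{-L/8}),\qquad 0\le j\le r.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Fix $j$. For $0\le n\le j$, let $M_n=\E F(S_n+U\sum_{n<i\le j}v_iv_i^\dagger)$, with the $v_i$ independent of the $\xi_i$. By rotation invariance, replacing $\xi_1$ by $\|\xi_1\|v_1$ does not change $M_1$. Hence, $M_1\le M_0$.

Let $\gamma$ be $\mu$ minus the law of $\sqrt Uv_1$. Then
\[
M_{n+1}-2M_n+M_{n-1}=\E\iint F(S+xx^\dagger+yy^\dagger)\,d\gamma(x)\,d\gamma(y),
\]
where $S$ is the contribution of the other $j-2$ vectors. With $\hat x=(I+S)^{-1/2}x/\sqrt{1+x^\dagger(I+S)^{-1}x}$, the integrand equals
\[
F(S+xx^\dagger)+F(S+yy^\dagger)-F(S)+\log(1-|\hat x^\dagger\hat y|^2).
\]
The first three terms integrate to zero, since $\gamma$ has total mass zero. As $\|\hat x\|^2\le U/(1+U)$, we may expand the logarithm. The double integral becomes
\[
-\sum_{m\ge1}\frac1m\Big\|\int(\hat x\hat x^\dagger)^{\otimes m}d\gamma(x)\Big\|_{\rm Frob}^2\le0 .
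\]
So $M_n$ is concave and nonincreasing in $n$, which proves (i), for any $U>0$. For (iii), take $j=r$ and $\delta_n=M_0-M_n$. The bounds on $\omega$ and $|\delta_n-\Delta_n|$ are proved in Appendix~\ref{app:iso}.
\end{proof}

Define
\[
\RT=\max_{k>0}\,[f_r(k)L+d_r(k)],\qquad \cR^+=\max\{\RT,\RR\}.
\]
Since $d_r$ is bounded and nonpositive, $\alpha_rL-C\le\RT\le\alpha_rL$, and the maximizing $k$ tends to $\lambda_r$. We now bound the capacity from both sides.

\begin{lemma}\label{lem:zfup}
Every distributed policy satisfies $\cR\le\cR^++Cu^{-c}$ under ZF detection.
\end{lemma}
\begin{proof}
Let $\zeta=(\log u)^2$ if $\log P\le(\log u)^2$, and $\zeta=u$ otherwise. Then $\log\zeta=o(L)$, uniformly in $P$. Call an active user \emph{high} if $\|x_i\|^2>P\zeta$, and \emph{low} otherwise. A low user has rate at most $L_0=\log(1+P\zeta)$. Since
\begin{equation}\label{eq:chi}
\log(1+P\chi)\ge\log(1+P)+\log\min(1,\chi),
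\end{equation}
we have $rL_0\le\RR+o(L)$.

If the mean number of active users exceeds a large constant, Chebyshev's inequality gives $\cR\le rL\Pr(\text{at most $r$ are active})\le\alpha_rL/2$, and we are done. So assume that this mean is at most $C$.

Let $q_i,q_i'$ be the probabilities that user $i$ is high and low, and let $k=\sum_iq_i$. Replace the high users by a Poisson process of the same intensity, independent of the low users and their channels. Comparing the two laws user by user, the total variation distance is at most $\sum_i2q_i(q_i+q_i')\le C\max_iq_i$. If $\zeta=u$, this is zero. Otherwise, $L\le2\zeta$ and $q_i\le C\e^{-\zeta/2}$. The sum-rate is at most $rL$, so $\cR$ changes by $O(1/u)$.

Let $m$ be the number of low users, and let $\cR_m$ be the expected sum-rate given $m$. For $m>r$ it is zero. For $1\le m<r$, the strict monotonicity of $\alpha_n/n$ gives
\[
\cR_m\le mL_0+\alpha_{r-m}L\le\frac mr\RR+\frac{r-m}r\RT-cL\le\cR^+-cL .
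\]
It remains to treat $m=0$ and $m=r$.

\emph{Case 1: $k\ge\alpha_r/2$.} Here $\cR_r\le\e^{-k}rL_0\le\cR^+$. For $m=0$, let $k\mu$ be the intensity of the high users. The weights $jp_j(k)$, $1\le j\le r$, are bounded away from zero. Bounding ZF by MMSE, and using Lemma~\ref{lem:iso}(iii) and \eqref{eq:Dstar},
\begin{align*}
\cR_0&\le\sum_{j=1}^rjp_j(k)(D_j-D_{j-1})\\
&\le\sum_{j=1}^rjp_j(k)(D_j^*-D_{j-1}^*)-c\Delta_r+C\eta\ \le\ \RT+C\e^{-L/8}.
\end{align*}

\emph{Case 2: $k<\alpha_r/2$.} Now $\cR_0\le kL$, so there is a constant $c_0>0$ with $\cR_m\le\cR^+-c_0L$ for all $m\ne r$. Let $\epsilon=\Pr(m\ne r)$. If $\epsilon\ge1/3$, the bound $\cR_r\le rL_0$ finishes the proof. Otherwise, the most likely set $J$ of low users has probability
\[
\prod_i\max(q_i',1-q_i')\ge\prod_i|1-2q_i'|=|\E(-1)^m|\ge1-2\epsilon>\epsilon .
\]
Hence, $|J|=r$. Let $\cE$ be the event that the set of low users is not $J$. Its probability $\epsilon'$ lies in $[\epsilon,2\epsilon]$.

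Let $Y$ be the ZF sum-rate when only $J$ transmits, at full power. Then $\E Y=\RR\le r\log(1+P)$, and outside $\cE$ the actual sum-rate is at most $Y$. Applying \eqref{eq:chi} to each term of $Y$ gives $\E(\RR-t-Y)^+\le C\e^{-t/r}$ for $t\geq0$. Thus, $\E[Y1_{\cE}]\ge\epsilon'(\RR-t)-C\e^{-t/r}$. With $t=c_0L/4$,
\begin{align*}
\cR&\le\RR-\E[Y1_{\cE}]+(\epsilon'-\epsilon)rL_0+\epsilon(\cR^+-c_0L)\\
&\le\cR^++\epsilon\,(2t+o(L)-c_0L)+C\e^{-t/r}\ \le\ \cR^++C\e^{-cL}.
\end{align*}
In both cases, $\e^{-L}\le C/u$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:zflow}
The better of round robin and the TB algorithm, with a suitable $k$, has ZF sum-rate at least $\cR^+-Cu^{-1}\log u$.
\end{lemma}
\begin{proof}
If $\log P>(\log u)^2$, then $\RR\ge rL-o(L)>\RT$, and round robin attains $\cR^+$. Otherwise, $L\le2(\log u)^2$. Use the $k$ which attains $\RT$. The directions of the selected users are uniform and independent of their norms. With $j\le r$ selected users, the expected rate of each is therefore at least $\log(Pu_k)+A_j-A_{j-1}$. This event has probability $p_j(k)+O(1/K)$. Summing over $j$ proves the claim.
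\end{proof}

The two lemmas give the first main result.

\begin{theorem}\label{thm:zf}
Fix $r\ge1$ and $P_0>0$. There is $c>0$ such that, as $K\to\infty$, uniformly in $P\ge P_0$,
\[
\cC_{\rm ZF}=\max\Big\{\max_{k>0}\big[f_r(k)\log(P\log K)+d_r(k)\big],\ r\,\E\log(1+P\chi)\Big\}+O\big((\log K)^{-c}\big).
\]
The better of the TB algorithm and round robin attains $\cC_{\rm ZF}$ within this error. In particular, for fixed $P$,
\[
\cC_{\rm ZF}=\alpha_r\log(P\log K)+d_r(\lambda_r)+O(1/\log\log K).
\]
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:zfup} and~\ref{lem:zflow}. For fixed $P$, $\RR$ is constant. Near $\lambda_r$ we have $f_r(k)\le\alpha_r-c(k-\lambda_r)^2$ and $d_r(k)\le d_r(\lambda_r)+C|k-\lambda_r|$. Hence, $\RT=\alpha_rL+d_r(\lambda_r)+O(1/L)$.
\end{proof}

\begin{remark}
The two branches cross at $\log P=\frac{\alpha_r}{r-\alpha_r}\log\log K+O(1)$. In \cite{KCG} it is suggested to raise the peak power to order $K$ under a long-term constraint. At that power round robin is better than the TB algorithm, with pre-log $r$ instead of $\alpha_r$.
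\end{remark}

\section{MMSE Receiver}\label{sec:mmse}
In this section $P$ is fixed, $\lambda=\lambda_r$ and $p_j=p_j(\lambda)$. Overloaded slots are no longer lost, so we cannot argue by counting active users. By \eqref{eq:Dstar} and summation by parts, the target rate is
\begin{equation}\label{eq:Rstar}
\cR^*:=\sum_{j\ge1}jp_j(D_j^*-D_{j-1}^*)=\sum_{j\ge0}(j-\lambda)p_jD_j^*=\alpha_rL+d_r(\lambda)+b_r+O(\e^{-L/2}).
\end{equation}

\subsection{MMSE Upper Bound: the Pre-Log}
The upper bounds use only that the $x_i$ are independent and that $\|x_i\|^2\le\min(U,P\|h_i\|^2)$. We may also assume that each $x_i$ has a density. Indeed, replace it by $(1-t)x_i+tw_i$, with $w_i$ uniform in the ball just described, and let $t\to0$ by bounded convergence. By Markov's inequality,
\begin{equation}\label{eq:markov}
\Pr(\lev(x_i)>s)\le C\e^{-s}.
\end{equation}

For a finite family $\Phi$ of vectors, choose \emph{pivots} $y_1,\dots,y_r$ greedily: $y_n$ is the remaining vector farthest from $\operatorname{span}(y_1,\dots,y_{n-1})$, with ties broken by index. Let $\rho_n$ be this distance, or zero if no vector remains. Define
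\[
\ell_n=\ell_n(\Phi)=\log(1+\rho_n^2),\qquad \cD_n=\sum_{x\in\Phi}\big[\ell_n(\Phi)-\ell_n(\Phi\setminus x)\big].
\]
Then $\ell_1\ge\dots\ge\ell_r\ge0$, and only the first $n$ pivots contribute to $\cD_n$. The next two lemmas bound the sum-rate by the $\cD_n$, and bound $\cD_n$ in two ways. They are proved in Appendices~\ref{app:piv} and~\ref{app:gamma}.

\begin{lemma}\label{lem:piv}
The MMSE sum-rate of any finite family is at most $\min\{r\ell_1,\sum_{n=1}^r\cD_n\}+C$. Moreover, $\cD_n\le n(\ell_n-\ell_{n+1})+C$ for $n<r$. Here $C$ depends only on $r$.
\end{lemma}

\begin{lemma}\label{lem:gamma}
Let $\Phi=\{x_1,\dots,x_K\}$ and $a(s)=-\log\Pr(\ell_1\le s)$. There are functions $\Gamma_1,\dots,\Gamma_r$ of $\Phi$, with $\Gamma_n\sim\mathrm{Gamma}(n,1)$ and $\Gamma_1=a(\ell_1)$, such that
\[
\E\cD_n\le\E[(n-\Gamma_n)\ell_n]+C .
\]
\end{lemma}

\begin{proposition}\label{prop:first}
Every distributed policy satisfies
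\[
\cR\le\alpha_rL+C-c\int_0^L\min\{1,(a(s)-\lambda)^2\}\,ds .
\]
\end{proposition}
\begin{proof}
Combine the two bounds on $\E\cD_n$ with the weights $\theta_n$ and $1-\theta_n$, recalling that $\theta_r=1$:
\begin{align*}
\cR&\le\sum_{n=1}^r\theta_n\E[(n-\Gamma_n)\ell_n]+\sum_{n=1}^{r-1}(1-\theta_n)\,n\,\E[\ell_n-\ell_{n+1}]+C\\
&\stackrel{(a)}{=}\sum_{n=1}^r\theta_n\E[(\lambda-\Gamma_n)\ell_n]+C .
\end{align*}
Here (a) holds since $n\theta_n+n(1-\theta_n)-(n-1)(1-\theta_{n-1})=\lambda\theta_n$, by \eqref{eq:theta}. For $n\ge2$, bound the expectation by $L\,\E(\lambda-\Gamma_n)^+$. For $n=1$, the events $\{\ell_1>s\}$ and $\{\Gamma_1<a(s)\}$ agree almost surely, so
\[
\E[(\lambda-\Gamma_1)\ell_1]=L\,\E(\lambda-\Gamma_1)^+-\int_0^L\!\int_\lambda^{a(s)}(t-\lambda)\e^{-t}\,dt\,ds .
\]
The inner integral is at least $c\min\{1,(a(s)-\lambda)^2\}$. The second identity in \eqref{eq:theta} completes the proof.
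\end{proof}

\subsection{MMSE Upper Bound: the Constant Term}
From now on consider a policy with $\cR\ge\cR^*$, since otherwise there is nothing to prove. The integral in Proposition~\ref{prop:first} is then at most $C$.

Let $s_0=4\log L$, and let $\nu(s)$ be the mean number of users of level above $s$. For $s\ge s_0$, \eqref{eq:markov} gives $\nu(s)\le a(s)\le(1+CL^{-4})\nu(s)$. Since $a$ is nonincreasing, the bound on the integral implies
\begin{equation}\label{eq:stab}
\lambda-\frac C{\sqrt{L-s}}\le\nu(s)\le\lambda+\frac C{\sqrt s},\qquad s_0\le s<L .
\end{equation}
The function $\nu$ is continuous and $\nu(L)=0$. Let $\tau$ be the least $s\ge s_0$ with $\nu(s)\le\lambda$. Call a user \emph{strong}, \emph{medium} or \emph{weak} if its level is in $(\tau,L]$, $(s_0,\tau]$ or $[0,s_0]$, respectively.

Let $\lambda\mu$ be the intensity of the strong vectors, plus an atom of mass $\lambda-\nu(\tau)$ at zero. We use the notation of Lemma~\ref{lem:iso} for this probability law $\mu$. Medium users occur only if $\tau>s_0$, and then there is no atom. Since $\lambda\mu(\lev>s)=\min\{\lambda,\nu(\max(s,s_0))\}$, \eqref{eq:stab} yields
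\begin{equation}\label{eq:med}
\Delta_1\le C\sqrt L,\qquad \E\#\{\text{medium users of level}>s\}\le\frac{C}{\sqrt{\max(s,s_0)}}\quad(s\ge0).
\end{equation}

Let $W=\sum xx^\dagger$, summed over a Poisson process with the intensity of the medium vectors. Let $Z=\sum_{i=1}^Kz_iz_i^\dagger$, where $z_i$ has the law of $x_i$ given that user $i$ is weak. The $\xi_i$, the $z_i$ and $W$ are independent. Define
\[
G_j=\E[F(S_j+W)-F(S_j)],\qquad G_j'=\E[F(S_j+W+Z)-F(S_j+W)\mid Z].
\]
The following lemma, proved in Appendix~\ref{app:dec}, separates the three classes.

\begin{lemma}\label{lem:dec}
We have $\cR\le\cR_{\rm s}+\cR_{\rm m}+\cR_{\rm w}+C/L$, where
\[
\cR_{\rm s}=\sum_{j\ge0}(j-\lambda)p_jD_j,\quad \cR_{\rm m}=\min\{G_0,CG_r\},\quad \cR_{\rm w}=\E\min\{CG_r',\,Cs_0-c(G_0'-G_r')\}.
\]
\end{lemma}

\begin{lemma}\label{lem:mmseup}
Every distributed policy satisfies $\cR\le\cR^*+CL^{-1/4}$ under MMSE detection.
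\end{lemma}
\begin{proof}
\emph{Strong users.} Let $X=\sum_{i\le r}\lev(\xi_i)-F(S_r)\ge0$ and $\kappa=\E X$. By \eqref{eq:Dstar}, $\Delta_r-r\Delta_1=\kappa+O(1)$. Hence, $\eta\le C(\kappa/L+L^{-1/2})$ by \eqref{eq:med}. We have
\[
\cR^*-\cR_{\rm s}=\sum_{j\ge0}(j-\lambda)p_j\Delta_j
\stackrel{(a)}{\ge}\sum_{j=1}^rj(j-\lambda)p_j\frac{\delta_j}j-C\eta
\stackrel{(b)}{\ge}c\Big(\frac{\delta_r}r-\delta_1\Big)-C\eta .
\]
Step (a) uses Lemma~\ref{lem:iso}(i) for $j>r\ge\lambda$, and (iii) for $j\le r$. Step (b) is summation by parts: $\delta_j/j$ is nondecreasing by convexity, and $\sum_{j=n}^rj(j-\lambda)p_j$ is zero for $n=1$ and positive for $2\le n\le r$, by \eqref{eq:crit}. Since $\delta_r/r-\delta_1$ is at least $\max\{0,(\kappa-C)/r-\eta\}$, we get
\begin{equation}\label{eq:strong}
\cR_{\rm s}\le\cR^*-c(\kappa-C)^++CL^{-1/2}.
\end{equation}
By \eqref{eq:group} and \eqref{eq:med}, $\cR_{\rm m}\le G_0\le C\sqrt L$. Also, $\cR_{\rm w}\le Cs_0$. As $\cR\ge\cR^*$, it follows that $\kappa\le C\sqrt L$, and so $\Delta_r\le C\sqrt L$. Lemma~\ref{lem:iso}(ii) now gives $\omega\le CL^{-1/2}$.

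\emph{Medium users.} Assume $\tau>s_0$, since otherwise $\cR_{\rm m}=0$. Consider the identity plus the Gram matrix of $\xi_1,\dots,\xi_r$. Its diagonal entries exceed $\e^\tau$. After normalizing the diagonal to one, it has determinant $\e^{-X}$ and trace $r$. Hence, $1+\sigma\ge r^{-r}\e^{\tau-X}$. A medium vector $x$ therefore satisfies
\[
F(S_r+xx^\dagger)-F(S_r)\le\log\Big(1+\frac{\|x\|^2}{1+\sigma}\Big)\le\min\{\lev(x),X+C\}.
\]
By \eqref{eq:group}, $G_r$ is at most the expected sum of these increments. Given the $\xi_i$, the sum has mean at most $C\sqrt{X+C}$, by \eqref{eq:med}. By Cauchy--Schwarz, the event $1+\sigma\le\e^{L/4}$ thus contributes at most $C\sqrt{\omega(\kappa+C)}$. On its complement, each vector of level at most $L/8$ contributes at most $\e^{-L/8}$. The other medium vectors have mean number at most $CL^{-1/2}$, and each contributes at most $X+C$. Altogether,
\begin{equation}\label{eq:medium}
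\cR_{\rm m}\le C(\kappa+1)L^{-1/4}.
\end{equation}

\emph{Weak users.} Fix $Z$, with largest eigenvalue $z$ and corresponding unit eigenvector $v$. Put $y=\log(1+z)$. By \eqref{eq:sub}, $G_0'-G_r'$ is the expectation of a nonnegative variable. With probability at least $1/2$, both $W=0$ and $1+\sigma>\e^{L/4}$. On this event the variable is
\[
F(Z)+F(S_r)-F(S_r+Z)\ge\log\frac{(1+z)(1+\sigma)}{1+z+\sigma}\ge\min\{y,L/4\}-\log2 .
\]
The first inequality uses \eqref{eq:sub}, with $Z\succeq zvv^\dagger$ and $S_r\succeq\sigma vv^\dagger$. Since $s_0=o(L)$, the minimum in $\cR_{\rm w}$ can be positive only when $y\le Cs_0$. In that case,
\[
G_r'\le r\,\E\log\Big(1+\frac z{1+\sigma}\Big)\le r\big(\omega y+\e^{y-L/4}\big)\le CL^{-1/4}.
\]
So $\cR_{\rm w}\le CL^{-1/4}$. Finally, add \eqref{eq:strong} and \eqref{eq:medium}. For large $L$, we have $C\kappa L^{-1/4}-c(\kappa-C)^+=O(L^{-1/4})$ from above, uniformly in $\kappa$. This proves the lemma.
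\end{proof}

\subsection{MMSE Lower Bound}
\begin{lemma}\label{lem:mmselow}
The TB algorithm with $k=\lambda$ has MMSE sum-rate at least $\cR^*-Cu^{-1}\log u$.
\end{lemma}
\begin{proof}
Let $\tilde p_j$ be the probability that exactly $j$ gains $\|h_i\|^2$ exceed $u_\lambda$ and none exceeds $u$. By Le Cam's coupling and \eqref{eq:tail}, $\sum_j|\tilde p_j-p_j|\le Cu^{-2}$. On this event the directions are independent and uniform. Raising all the active $\|x_i\|^2$ to $U$ increases each rate by at most $\log(u/u_\lambda)$. Hence,
\[
\cR\ge\sum_j\tilde p_j\,j(D_j^*-D_{j-1}^*)-\lambda\log(u/u_\lambda).
\]
By Lemma~\ref{lem:piv}, $0\le j(D_j^*-D_{j-1}^*)\le rL+C$, and the claim follows.
\end{proof}

Lemmas~\ref{lem:mmseup} and~\ref{lem:mmselow}, together with \eqref{eq:Rstar}, prove the second main result.

\begin{theorem}\label{thm:mmse}
For fixed $r\ge1$ and $P>0$, as $K\to\infty$,
\[
\cC_{\rm MMSE}=\alpha_r\log(P\log K)+d_r(\lambda_r)+b_r+O\big((\log\log K)^{-1/4}\big).
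\]
The TB algorithm with $k=\lambda_r$ attains $\cC_{\rm MMSE}$ within this error.
\end{theorem}

\begin{remark}\label{rem:P}
Unlike for ZF, the TB algorithm and round robin do not suffice when $P$ grows. Take $r=1$ and $P=(\log K)^\beta$, with $0<\beta<1$. Let one user always transmit, and let the others use the threshold with $k=1-\beta$. The coefficient of $\log\log K$ is then at least $\e^{-k}(\beta+k)=\e^{\beta-1}$. This exceeds both $(1+\beta)/\e$, attained by the TB algorithm, and $\beta$, attained by round robin.
\end{remark}

\section{Conclusion}\label{sec:con}
We determined the ergodic capacity of distributed scheduling with ZF and MMSE receivers up to a vanishing term. For fixed power, the loss of the factor $\alpha_r/r$ relative to scheduling the $r$ strongest users is unavoidable. A user needs only one bit about its channel: whether its norm exceeds a common threshold.

We have not proved that the TB algorithm is \emph{exactly} optimal for large finite $K$. The MMSE capacity for growing $P$ also remains open, and Remark~\ref{rem:P} shows that other policies enter there. Our converses concern the rates defined in Section~\ref{sec:pre}. They do not cover successive cancellation, spreading, improper signalling or feedback within a slot.

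\appendix
\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:poi}}\label{app:poi}
Put $\theta_0=0$ and
\[
\theta_n(k)=\frac{\sum_{j<n}p_j(k)}{kp_{n-1}(k)}=\sum_{m=1}^n\frac{(n-1)!}{(n-m)!\,k^m}.
\]
This is strictly increasing in $n$. As a function of $k$, it has a negative derivative and falls from $\infty$ to $0$. Also, $k\theta_n(k)=1+(n-1)\theta_{n-1}(k)$. Since $f_r'(k)=kp_{r-1}(k)(\theta_r(k)-1)$, the maximizer is the unique root of $\theta_r(k)=1$, and $f_r''(\lambda)<0$.

Take $\theta_n=\theta_n(\lambda)$. The recursion at $n=r$ gives the range of $\lambda$. The two sums in \eqref{eq:crit} are $f_r'(\lambda)$ and $\lambda f_r'(\lambda)$. With $Q_n=\sum_{j\ge n}p_j$, we have $\E(\lambda-\Gamma_n)^+=\lambda Q_n-nQ_{n+1}$. By the recursion, the sum in \eqref{eq:theta} equals $\sum_{n=1}^rQ_n-rQ_{r+1}=\alpha_r$.

Finally, as in \cite{Z}, $\theta_r=1$ gives $\alpha_r=\lambda^2p_{r-1}$, so $f_{r+1}(\lambda)=\alpha_r+\lambda p_r=\alpha_r(r+1)/r$. As $\theta_{r+1}(\lambda)>1$, this value is strictly below $\alpha_{r+1}$. \qed

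\subsection{Completion of the Proof of Lemma~\ref{lem:iso}}\label{app:iso}
For (ii), let $\varphi(S)=\log\det(\e^{L/2}I+S)-F(S)\ge0$. Applying (i) to the vectors scaled by $\e^{-L/4}$ gives
\[
\E\varphi(S_r)\le\E\varphi(S_r^*)+\Delta_r\le r\,\E\log\Big(1+\frac{\e^{L/2}}{U\sigma_0}\Big)+\Delta_r\le C\e^{-L/4}+\Delta_r .
\]
If $1+\sigma\le\e^{L/4}$, then $\varphi(S_r)\ge L/4$. Markov's inequality proves (ii).

For (iii), only $0<n<r$ needs proof. Let $V=[v_{n+1},\dots,v_r]$ and
\[
\psi(S)=\E_V\log\det(I+UV^\dagger(I+S)^{-1}V).
\]
Then $\delta_n-\Delta_n=\E\psi(S_n^*)-\E\psi(S_n)$. By interlacing, the $n$ largest eigenvalues of $S_n$ are at least $\sigma$, and the rest are zero. Hence, there is an orthogonal projection $\Pi$ of rank $r-n$ with
\[
\Pi\preceq(I+S_n)^{-1}\preceq\Pi+(1+\sigma)^{-1}I .
\]
By rotation invariance, $\psi_\infty=\E_V\log\det(I+UV^\dagger\Pi V)$ does not depend on $\Pi$.

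Let $t$ be the smallest eigenvalue of $V^\dagger\Pi V$. The determinant of this matrix is a product of independent $\mathrm{Beta}(m,r-m)$ variables, $1\le m\le r-n$, and its trace is at most $r$. So $\E_Vt^{-1/2}\le C$. Since $V^\dagger V\preceq(r/t)V^\dagger\Pi V$,
\[
0\le\psi(S_n)-\psi_\infty\le r\,\E_V\log\Big(1+\frac r{t(1+\sigma)}\Big)\le C(1+\sigma)^{-1/2}.
\]
The same holds for $S_n^*$, with its $n$th eigenvalue, which is at least $U\sigma_0$, in place of $\sigma$. Thus, $|\delta_n-\Delta_n|\le C(\omega+\e^{-L/8})$, and (ii) finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:piv}}\label{app:piv}
Let $\sv_n$ denote the $n$th largest singular value. Every vector of $\Phi$ is within $\rho_n$ of $\operatorname{span}(y_1,\dots,y_{n-1})$. Hence,
\begin{equation}\label{eq:svup}
\sv_n(\Psi)\le\sqrt{r+1}\,\rho_n\quad\text{for every }\Psi\subseteq\Phi\text{ with }|\Psi|\le r+1 .
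\end{equation}
Let $Y$ be the matrix of the pivots with $\rho_n>0$. Gram--Schmidt gives $Y=Q\operatorname{diag}(\rho_n)T$, where $Q$ has orthonormal columns and $T$ is unit upper triangular. By the greedy choice, every $x\in\Phi$ equals $Q\operatorname{diag}(\rho_n)t$ with all $|t_n|\le1$. In particular, the entries of $T$ have modulus at most one, so $T$ and its leading blocks have inverses of norm at most $C$. Therefore,
\begin{equation}\label{eq:svlow}
\sv_n(y_1,\dots,y_n)\ge c\rho_n,\qquad\text{and every $x\in\Phi$ equals $Yw$ with }\|w\|\le C .
\end{equation}

If $x=Yw$ is not a pivot, its SINR is at most $w^\dagger Y^\dagger(I+YY^\dagger)^{-1}Yw\le C$. Its rate is thus at most
\[
C\,\frac{\mathrm{SINR}}{1+\mathrm{SINR}}=C\,x^\dagger(I+S)^{-1}x,\qquad S=\sum_{x'\in\Phi}x'x'^\dagger .
\]
The sum of these bounds is at most $C\operatorname{tr}((I+S)^{-1}S)\le Cr$. Each pivot has rate at most $\ell_1$, which gives the bound $r\ell_1+C$.

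Now let $x$ be a pivot, and let $Y'$ be the pivot matrix of $\Phi\setminus x$. The rate of $x$ is at most
\[
F(Y'Y'^\dagger+xx^\dagger)-F(Y'Y'^\dagger)\le\sum_n\ell_n(\Phi)-\sum_n\ell_n(\Phi\setminus x)+C,
\]
by \eqref{eq:svup} for $\Phi$ and \eqref{eq:svlow} for $\Phi\setminus x$. Summing over the pivots gives the bound $\sum_n\cD_n+C$.

Lastly, $\Phi\setminus x$ contains $n$ of the first $n+1$ pivots whenever $\rho_{n+1}>0$. By \eqref{eq:svlow} and interlacing, these have $\sv_n\ge c\rho_{n+1}$. Then \eqref{eq:svup} for $\Phi\setminus x$ gives $\ell_n(\Phi\setminus x)\ge\ell_{n+1}(\Phi)-C$, which is trivial if $\rho_{n+1}=0$. Summing over the first $n$ pivots proves the bound on $\cD_n$. \qed

\subsection{Proof of Lemma~\ref{lem:gamma}}\label{app:gamma}
Let $\mu_i$ be the law of $x_i$, and let $H_i(B)=-\log(1-\mu_i(B))$. Ties have probability zero. Let $J_n=\{i_1,\dots,i_n\}$ be the indices of the first $n$ pivots. The vectors which would displace one of them form the set
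\[
B_n=B_n(\Phi)=\{x:\operatorname{dist}(x,\operatorname{span}(y_1,\dots,y_{m-1}))>\rho_m\text{ for some }m\le n\}.
\]
With $B_0=\emptyset$, define
\[
\Gamma_n=\sum_{i\notin J_n}H_i(B_n)+\sum_{m\le n}H_{i_m}(B_m).
\]

Condition on the indices and values of the first $n-1$ pivots. The other vectors are then independent, with the laws $\mu_i$ conditioned to avoid $B_{n-1}$. The conditional distribution function of $\rho_n$ is continuous, and its value at $\rho_n$ is
\[
\prod_{i\notin J_{n-1}}\frac{1-\mu_i(B_n)}{1-\mu_i(B_{n-1})}=\e^{-(\Gamma_n-\Gamma_{n-1})}.
\]
This value is conditionally uniform. So the increments of $\Gamma_n$ are independent $\mathrm{Exp}(1)$ variables, and $\Gamma_1=a(\ell_1)$.

Next, write $\Phi^i=\Phi\setminus x_i$ and $B^i=B_n(\Phi^i)$. Almost surely, $i\in J_n$ if and only if $x_i\in B^i$. If $i\notin J_n$, the families $\Phi$ and $\Phi^i$ have the same first $n$ pivots. Using independence and $t\ge-(1-t)\log(1-t)$,
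\begin{align*}
\E[1_{\{i\in J_n\}}\ell_n(\Phi^i)]=\E[\mu_i(B^i)\ell_n(\Phi^i)]&\ge\E[(1-\mu_i(B^i))H_i(B^i)\ell_n(\Phi^i)]\\
&=\E[1_{\{i\notin J_n\}}H_i(B_n)\ell_n].
\end{align*}
Since $\cD_n=n\ell_n-\sum_{i\in J_n}\ell_n(\Phi^i)$, summing over $i$ gives
\[
\E\cD_n\le\E[(n-\Gamma_n)\ell_n]+\E\Big[\ell_n\sum_{m\le n}H_{i_m}(B_m)\Big].
\]
All vectors in $B_n$ have level above $\ell_n$, so $\mu_i(B_m)\le C\e^{-\ell_n}$ by \eqref{eq:markov}. If this bound is at most $1/2$, the last bracket is at most $C\ell_n\e^{-\ell_n}\le C$. Otherwise, $\ell_n\le C$, and the bracket is at most $C\Gamma_n$. Its expectation is therefore bounded. \qed

\subsection{Proof of Lemma~\ref{lem:dec}}\label{app:dec}
Draw the strong and medium vectors first. Then draw the $z_i$ independently, and set $x_i=z_i$ for the remaining users. Let $N$ count the users which are not weak, and let $q_i$ be the probability that $i$ is one of them. By \eqref{eq:markov} and \eqref{eq:stab}, $q_i\le CL^{-4}$ and $\E N^2\le C$. Let $S$, $W'$ and $Z'\preceq Z$ be the sums of $xx^\dagger$ over the strong, medium and weak users.

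By \eqref{eq:sub}, \eqref{eq:group} and Lemma~\ref{lem:piv}, the sum-rates of the three classes are at most
\begin{align*}
\text{strong:}\quad&\sum_{x\text{ strong}}\big[F(S+W'+Z)-F(S-xx^\dagger+W'+Z)\big]+N\,[F(Z)-F(Z')],\\
\text{medium:}\quad&F(S+W')-F(S),\\
\text{weak:}\quad&\min\{F(S+W'+Z)-F(S+W'),\ rs_0+C\}.
\end{align*}
Let $g_i$ be the MMSE rate of $z_i$ against the weak users other than $i$. It is independent of whether $i$ is weak. By \eqref{eq:group} and Lemma~\ref{lem:piv},
\[
\E\big[N(F(Z)-F(Z'))\big]\le\sum_i\E[1_{\{i\text{ not weak}\}}Ng_i]=\sum_i\frac{q_i}{1-q_i}\E[1_{\{i\text{ weak}\}}(N+1)g_i]\le\frac{Cs_0}{L^4}.
\]
The other terms depend only on the strong and medium vectors and on $Z$, which is independent of them. Their sum lies in $[0,NL+rs_0+C]$. Replace the strong and medium vectors by a Poisson process. By Le Cam's coupling and Cauchy--Schwarz, the expectation changes by at most $CL(\sum_iq_i^2)^{1/2}\le C/L$.

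Now $W'$ becomes $W$. Zero vectors have no effect, so $S$ becomes $S_j$ with probability $p_j$, independently of $W$. Given $Z$, the strong sum has mean $\sum_jjp_j(\tilde D_j-\tilde D_{j-1})=\sum_j(j-\lambda)p_j\tilde D_j$, where $\tilde D_j=D_j+G_j+G_j'$. Hence,
\[
\cR\le\cR_{\rm s}+\sum_j(j+1-\lambda)p_jG_j+\E\Big[\sum_j(j-\lambda)p_jG_j'+\min\Big\{\sum_jp_jG_j',\,rs_0+C\Big\}\Big]+\frac CL .
\]
By \eqref{eq:sub}, both $G_j$ and $G_j'$ are nonnegative and nonincreasing in $j$. Any such sequence satisfies
\begin{gather*}
\sum_j(j-\lambda)p_jG_j=-\lambda\sum_jp_j(G_j-G_{j+1})\le-c(G_0-G_r),\\
\sum_j(j+1-\lambda)p_jG_j\le\min\{G_0,CG_r\}.
\end{gather*}
The bound $G_0$ follows from the first line. For the bound $CG_r$, the coefficients with $j<r$ sum to zero by \eqref{eq:crit}, and the negative ones come first, so these terms contribute at most zero. The remaining terms have $G_j\le G_r$. Applying these bounds to $G$ and $G'$ proves the lemma. \qed

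\end{document}
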